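\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbf{P}}
\newcommand\J{\mathfrak{J}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cZ{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Edwards model in genus 2]{The equations of the Edwards model in
genus 2, without theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn and Khuri-Makdisi embed the Jacobian of a genus~2 curve, equipped with
a point of order~4, into $\PP^3\times\PP^3$, and determine generators for the
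ideal of the image. We give a short proof of their structure theorem for this
ideal, using only the action of negation and one Koszul complex. We also
deduce by hand their fifteen explicit generators from the diagonal form of
the Kummer surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Edwards form of an elliptic curve (see \cite{Edw07} and \cite{BL07})
records the $x$-coordinates of both $p$ and $p+D_1$, for a fixed point $D_1$
of order~$4$. On the Jacobian $\J$ of a genus~$2$ curve, the Kummer map
$\kappa:\J\to\PP^3$ takes the place of $x$, and Lubicz and Robert~\cite{LR16}
proposed representing a point by its Kummer coordinates together with those
of a translate. In~\cite{FKM}, Flynn and Khuri-Makdisi study the resulting
embedding $p\mapsto(\kappa(p),\kappa(p+D_1))$ when $D_1$ has order~$4$. Their
main structural result (Theorem~2.27 of~\cite{FKM}) says that the ideal of
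the image is generated in bidegrees $(4,0)$, $(0,4)$, $(2,1)$, $(1,2)$ and
$(2,2)$, gives the dimensions of these components, and shows that there are
no equations of bidegree $(1,1)$.

Their proof, which is the only one known to us, has three stages. Bidegree
$(1,1)$ is treated with algebraic theta functions and Mumford's addition
formula, following~\cite{Kem88}. The large bidegrees are treated with two
theorems from~\cite{Kem89}, on multiplication maps and on their kernels.
These theorems miss the step from bidegree $(2,1)$ to bidegree $(3,1)$, which
is made by constructing relations explicitly and proving that an expression
in theta constants does not vanish.

In this article we need none of these tools. For bidegree $(1,1)$, we observe
that negation splits the translated Kummer coordinates into two pencils, and
we apply Castelnuovo's pencil trick to each. All higher bidegrees, including
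the missing step, then follow at once from the Koszul complex of the four
Kummer coordinates. Both arguments rest on the same fact: the quotient of the
two line bundles that define the embedding has no cohomology. The techniques
are classical, and only their application to this model is new. For even and
odd sections and their base points, see Sections~4.6 and~4.7 of~\cite{BL04}.
The Koszul argument is the usual one from Castelnuovo--Mumford regularity, as
in \cite{Mum70b} and~\cite{Gre84}; a multigraded treatment is given
in~\cite{HSS06}.

In Section~\ref{sec2}, we prove the structure theorem in full, as
Theorem~\ref{thmMain}. We also recover, as Theorem~\ref{thmAddition}, the
result of~\cite{FKM} on the degree of the group law. That section uses
nothing from~\cite{FKM}. In Section~\ref{sec3}, we give an application: in
the diagonal Kummer coordinates chosen in~\cite{FKM}, we show in
Theorem~\ref{thmExplicit} that the fifteen equations found there generate the
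ideal. This deduction was previously made by computer algebra. We take over
the choice of coordinates as it stands, and we do not revisit the conditions
in~\cite{FKM} for the group law to be universal.

\section{The ideal of relations}
\label{sec2}

The goal of this section is Theorem~\ref{thmMain}. We deal with bidegree
$(1,1)$ in Proposition~\ref{prop11}, and with the passage from one bidegree
to the next in Proposition~\ref{propStep}.

\subsection*{Preliminaries}
Let $\J$ be the Jacobian of a genus~$2$ curve over a field $K$ of
characteristic different from~$2$. Let $D_1\in\J(K)$ have exact order~$4$,
and put $E_1=2D_1$. Let $\LL$ be a symmetric line bundle defining the
principal polarization, write $T_p$ for translation by $p$, and set
\[
\cA=\LL^2,\qquad \cB=T_{D_1}^*\cA,\qquad
\MM_{m,n}=\cA^m\otimes\cB^n,\qquad V_{m,n}=H^0(\J,\MM_{m,n}).
\]
Dimensions of vector spaces and ranks of linear maps do not change under
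field extension, so in all proofs we take $K$ to be algebraically closed. We
use the following textbook facts.
\begin{enumerate}
\item[(F1)] The bundle $\cA$ has no base points, and the associated map
$\kappa:\J\to\PP^3$ identifies $\J/\{\pm1\}$ with a quartic surface, the
Kummer surface. In particular, $\kappa(p)=\kappa(q)$ if and only if
$p=\pm q$. (See Chapter~3 of~\cite{CF96}, or Section~4.8 of~\cite{BL04}.)
\item[(F2)] A line bundle algebraically equivalent to $\LL^k$, with
$k\geq1$, has $\dim H^0=k^2$ and $H^1=H^2=0$. (See Section~16
of~\cite{Mum70a}.)
\item[(F3)] The map $p\mapsto T_p^*\LL\otimes\LL^{-1}$ is a group isomorphism
$\J\to\Pic^0\J$, and all cohomology groups of a nontrivial element of
$\Pic^0\J$ vanish. (See Section~8 of~\cite{Mum70a}.)
\end{enumerate}
Under the isomorphism in (F3), the bundle $\cB\otimes\cA^{-1}$ corresponds to
$E_1$, so it has exact order~$2$. It follows that $\cB^2\cong\cA^2$, that
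$\cB$ is symmetric, and that
\begin{equation}
\label{eqVanish}
H^i(\J,\MM_{1,-1})=H^i(\J,\MM_{-1,1})=0\qquad\text{for all $i$.}
\end{equation}

Choose a basis $u_1,\dots,u_4$ of $V_{1,0}$, and let $y_i=T_{D_1}^*u_i$ be
the corresponding basis of $V_{0,1}$. These are the coordinates of the map
\begin{equation}
\label{eqEmbedding}
\J\to\PP^3\times\PP^3,\qquad p\mapsto\bigl(\kappa(p),\kappa(p+D_1)\bigr).
\end{equation}
Let $R=\bigoplus R_{m,n}$ be the bigraded polynomial ring in eight variables
with the same names. The ideal $I$ of the image of~\eqref{eqEmbedding} has
components $I_{m,n}=\ker(R_{m,n}\to V_{m,n})$. The involution
$p\mapsto-p-D_1$ interchanges the two factors in~\eqref{eqEmbedding}. Every
statement below therefore remains true with $u$ and $y$ interchanged, and
this is what we mean by ``symmetry''.

\subsection*{Bidegree $(1,1)$}

\begin{proposition}
\label{prop11}
The map $R_{1,1}\to V_{1,1}$ is an isomorphism.
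\end{proposition}

\begin{proof}
Both spaces have dimension~$16$, so it is enough to prove injectivity. An
isomorphism $[-1]^*\cB\cong\cB$, suitably scaled, makes negation act as a
linear involution of $V_{0,1}$. Let $V^+$ and $V^-$ be its eigenspaces.

Suppose that all the sections in one of these eigenspaces vanish at $p$. Then
the map to $\PP^3$ defined by $\cB$ takes the same value at $p$ and at $-p$;
that is, $\kappa(D_1+p)=\kappa(D_1-p)$. By (F1), either $2p=0$ or $2D_1=0$,
and the latter is false. So each eigenspace has only finitely many common
zeros. A single section of the ample bundle $\cB$ vanishes along a curve, so
each eigenspace has dimension at least~$2$, and hence exactly~$2$. Choose
bases $z_1,z_2$ of $V^+$ and $z_3,z_4$ of $V^-$.

Now let $\sum_i\ell_iz_i=0$, with $\ell_i\in V_{1,0}$. Since
$\kappa(-p)=\kappa(p)$, negation turns this relation into
$\ell_1z_1+\ell_2z_2-\ell_3z_3-\ell_4z_4=0$. Therefore
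$\ell_1z_1+\ell_2z_2=0$. The rational section $\ell_1/z_2=-\ell_2/z_1$ of
$\MM_{1,-1}$ is regular outside the finitely many common zeros of $z_1$ and
$z_2$, and hence on the whole of the smooth surface $\J$.
By~\eqref{eqVanish} it is zero. Thus $\ell_1=\ell_2=0$, and in the same way
$\ell_3=\ell_4=0$.
\end{proof}

\subsection*{The Koszul complex}
Write $U=V_{1,0}$, and consider the complex
\begin{equation}
\label{eqKoszul}
{\textstyle\bigwedge^2}U\otimes V_{m-1,n}\longrightarrow
U\otimes V_{m,n}\longrightarrow V_{m+1,n}\longrightarrow0.
\end{equation}
The first map sends $(u_i\wedge u_j)\otimes v$ to
$u_i\otimes u_jv-u_j\otimes u_iv$, and the second is multiplication.

\begin{lemma}
\label{lemKoszul}
Let $n\geq1$. Then \eqref{eqKoszul} is exact at $V_{m+1,n}$ if $m\geq1$, and
at $U\otimes V_{m,n}$ if $m\geq2$.
\end{lemma}

\begin{proof}
The $u_i$ have no common zero, so their Koszul complex of sheaves
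\[
0\to\cK_4\to\cK_3\to\cK_2\to\cK_1\to\cK_0\to0,\qquad
\cK_j={\textstyle\bigwedge^j}U\otimes\MM_{m+1-j,n},
\]
is exact. Break it into short exact sequences
$0\to\cZ_{j+1}\to\cK_{j+1}\to\cZ_j\to0$, with $\cZ_0=\cK_0$. We must show
that $H^0(\cK_{i+1})\to H^0(\cZ_i)$ is surjective when $i\in\{0,1\}$ and
$m\geq i+1$. For this it suffices that $H^1(\cZ_{i+1})=0$.

The sheaf $\cK_{i+2}$ is a sum of copies of $\MM_{m-i-1,n}$, so
$H^1(\cK_{i+2})=0$ by (F2). The sheaf $\cK_{i+3}$ is a sum of copies of
$\MM_{m-i-2,n}$. Here either the two indices have a positive sum, or they are
$(-1,1)$; so $H^2(\cK_{i+3})=0$ by (F2) or by~\eqref{eqVanish}. There is no
$H^3$ on a surface, so the quotient $\cZ_{i+2}$ of $\cK_{i+3}$ also has
$H^2=0$. The exact sequence
$H^1(\cK_{i+2})\to H^1(\cZ_{i+1})\to H^2(\cZ_{i+2})$ now gives the result.
\end{proof}

\begin{proposition}
\label{propStep}
Let $m,n\geq1$. Then $R_{m,n}\to V_{m,n}$ is surjective. Moreover,
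$I_{m+1,n}=R_{1,0}\cdot I_{m,n}$ if $m\geq2$, and
$I_{m,n+1}=R_{0,1}\cdot I_{m,n}$ if $n\geq2$.
\end{proposition}

\begin{proof}
Surjectivity follows by induction from Proposition~\ref{prop11}, using the
first assertion of Lemma~\ref{lemKoszul} and symmetry.

Let $m\geq2$, and write $F\in I_{m+1,n}$ as $F=\sum_iu_iG_i$ with
$G_i\in R_{m,n}$. By the second assertion of Lemma~\ref{lemKoszul}, there is
an alternating matrix $(h_{ij})$ with entries in $V_{m-1,n}$ such that
$G_i=\sum_ju_jh_{ij}$ on $\J$. As $m-1\geq1$, we can lift it to an
alternating matrix $(H_{ij})$ with entries in $R_{m-1,n}$. Then
$\sum_{i,j}u_iu_jH_{ij}=0$ in $R$, and so
\[
F=\sum_iu_i\Bigl(G_i-\sum_ju_jH_{ij}\Bigr)\in R_{1,0}\cdot I_{m,n}.
\]
The last assertion follows by symmetry.
\end{proof}

\subsection*{The generators, and the degree of the group law}
We now have all that is needed for Theorem~2.27 of~\cite{FKM}.

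\begin{theorem}
\label{thmMain}
Let $\J$ be the Jacobian of a genus~$2$ curve over a field $K$ of
characteristic different from~$2$, and let $D_1\in\J(K)$ have order~$4$. Then
\eqref{eqEmbedding} is an embedding, and its bigraded ideal $I$ satisfies
$I_{1,1}=0$. The ideal $I$ is generated by the following components:
\begin{itemize}
\item $I_{4,0}$ and $I_{0,4}$, each of dimension $1$;
\item $I_{2,1}$ and $I_{1,2}$, each of dimension $4$;
\item $I_{2,2}$, of dimension $36$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop11}, we have $I_{1,1}=0$, and the composition
of~\eqref{eqEmbedding} with the Segre map is given by the complete linear
system of $\MM_{1,1}$. This bundle is a translate of $\LL^4$, so it is very
ample by Lefschetz's theorem (Section~17 of~\cite{Mum70a}).

By (F1), the relations among the $u_i$ alone, or among the $y_i$ alone, are
the multiples of the Kummer quartic. For $m,n\geq1$,
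Proposition~\ref{propStep} shows that $I_{m,n}$ lies in the ideal generated
by $I_{\min(m,2),\min(n,2)}$. Together with (F2), it also gives
\[
\dim I_{m,n}=\binom{m+3}{3}\binom{n+3}{3}-4(m+n)^2 .
\]
This is $40-36=4$ in bidegrees $(2,1)$ and $(1,2)$, and $100-64=36$ in
bidegree $(2,2)$.
\end{proof}

Theorem~2.28 of~\cite{FKM} also follows from Proposition~\ref{prop11}, if we
view addition laws as sections of a line bundle on $\J\times\J$, in the
manner of~\cite{LR85}.

\begin{theorem}
\label{thmAddition}
There are polynomials $A_{ij}$ over $\overline K$, linear in each of four
sets of four variables, such that for all $p,r\in\J$ we have the equality in
$\PP^{15}$
\[
\bigl[y_i(p+r)\,u_j(p-r)\bigr]_{i,j}
=\bigl[A_{ij}\bigl(u(p),y(p),u(r),y(r)\bigr)\bigr]_{i,j}.
\]
\end{theorem}

\begin{proof}
The entries on the left are sections, with no common zero, of a line bundle
$\mathcal N$ on $\J\times\J$. Its restriction to $\J\times\{r\}$ is
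$T_r^*\cB\otimes T_{-r}^*\cA\cong\MM_{1,1}$, by (F3), and its restriction to
$\{0\}\times\J$ is $\cB\otimes[-1]^*\cA\cong\MM_{1,1}$. By the seesaw
principle, $\mathcal N\cong\MM_{1,1}\boxtimes\MM_{1,1}$. The K\"unneth
formula and Proposition~\ref{prop11} then identify $H^0(\mathcal N)$ with
$R_{1,1}\otimes R_{1,1}$.
\end{proof}

\begin{remark}
Outside Proposition~\ref{prop11}, we used only that $2D_1\neq0$. Let $\Theta$
be the effective divisor of $\LL$. By a theorem of Kempf~\cite{Kem88}, in the
form given in Theorem~2.2 of~\cite{PSM}, the conclusion of
Proposition~\ref{prop11} holds exactly when $D_1\notin\Theta+\J[2]$. So
Theorems~\ref{thmMain} and~\ref{thmAddition} hold for every such point $D_1$,
whatever its order.
\end{remark}

\section{The explicit defining equations}
\label{sec3}

We now apply Theorem~\ref{thmMain} to the family considered in Section~4
of~\cite{FKM}; the outcome will be Theorem~\ref{thmExplicit}. The equations
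themselves are due to Flynn and Khuri-Makdisi, who obtained them from the
biquadratic forms on the Kummer surface and from the explicit group law, and
checked their independence in Maple. We need neither set of formulas, and the
largest determinant that we meet has size $4\times4$.

\subsection*{The diagonal coordinates}
Let $a,b,c\in K$, and put
\[
f=a+c-1,\qquad g=a+b^2c,\qquad d=g-f,\qquad e=b^2f-g.
\]
Assume that $2abcdefg(a-1)(b^2-1)(c-1)\neq0$. The expansions below repeatedly
use the identities
\begin{equation}
\label{eqIdentities}
ac-f=(a-1)(c-1),\quad af+ce=(a-1)g,\quad b^2cf-ad=(c-1)g.
\end{equation}
Let
$(x_1,\dots,x_6)=(u_1^2,\,u_1u_2,\,u_2^2,\,-u_3^2,\,-u_3u_4,\,-u_4^2)$, and
define
\begin{equation}
\label{eqR}
\begin{split}
r_1&=b^2(-acfx_1+acex_3+cefx_4-afx_6),\\
r_2&=-bg(acx_2+fx_5),\\
r_3&=-(acdx_1+ab^2cfx_3+adfx_4+b^2cfx_6),\\
r_4&=ab^2c(cx_1+ax_3+fx_4+x_6),\\
r_5&=abcg(x_2+x_5),\\
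r_6&=ac(adx_1-b^2cex_3-dex_4+b^2fx_6).
\end{split}
\end{equation}
We write $x_i(y)$ and $r_i(y)$ for the same quadratic forms in the $y_j$.
Comparing coefficients gives
\begin{equation}
\label{eqTwoQuartics}
ac\,(r_1r_3-r_2^2)=f\,(r_4r_6-r_5^2),
\end{equation}
and the vector $r=(r_1,\dots,r_6)$ takes the values
\begin{equation}
\label{eqValues}
\begin{split}
r(1,1,-1,-1)&=-(a-1)(c-1)g\cdot(b^2,b,1,0,0,0),\\
r(b,1,0,0)&=-ab^2cg\cdot(1,1,1,-1,-1,-1),\\
r(0,1,0,\sqrt a)&=a(a-1)b^2g\cdot(1,0,0,0,0,-c).
\end{split}
\end{equation}

We assume from now on that the Kummer coordinates $u_i$ have the following
properties.
\begin{enumerate}
\item[(C1)] The Kummer surface has equation $r_1r_3=r_2^2$.
\item[(C2)] Translation by $E_1$ acts on it as $\diag(1,1,-1,-1)$, and
translation by a second point $E_2$ of order~$2$ acts as $\diag(1,-1,1,-1)$.
\item[(C3)] We have $\kappa(0)=[1,1,-1,-1]$ and $\kappa(D_1)=[b,1,0,0]$.
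\end{enumerate}
This is the setting of Theorem~4.2 of~\cite{FKM}. There the curve is
\[
Y^2=g\bigl((f+1)X^2-2gX+b^2f-de\bigr)(X^2-b^2d)(X^2+e),
\]
and coordinates satisfying (C1)--(C3) are defined by an explicit linear
substitution in the Kummer coordinates of~\cite{CF96}, which we do not
repeat. We put $E_3=E_1+E_2$. Since $\kappa(-p+D_1)=\kappa(p+D_1+E_1)$, we
have
\begin{equation}
\label{eqNeg}
y(-p)=[y_1(p),\,y_2(p),\,-y_3(p),\,-y_4(p)].
\end{equation}

\subsection*{Six quadrics common to the two Kummer maps}
The next identity was found in~\cite{FKM} by specializing the biquadratic
forms. We show that it is forced by (C1)--(C3).

\begin{proposition}
\label{propSix}
For a suitable isomorphism $\cB^2\cong\cA^2$, we have $x_i(y)=r_i(u)$ on $\J$
for $1\leq i\leq6$.
\end{proposition}

\begin{proof}
Start with any isomorphism. The function $y_1^2/u_1^2$ has a symmetric
divisor, by~\eqref{eqNeg}, and it is finite and nonzero at $0$; so it is
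even. By~\eqref{eqNeg} again, all the functions $x_i(y)/u_1^2$ are even. The
$x_i(y)$ thus descend to sections of $\OO(2)$ on the Kummer surface. As on
any surface in $\PP^3$, such sections are given by quadratic forms, say
$x_i(y)=q_i(u)$. No quadric contains the Kummer surface, so the $q_i$ are
unique and linearly independent. At $p=D_1$ we have $u=[b,1,0,0]$ and
$y=\kappa(E_1)=[1,1,1,1]$. By~\eqref{eqValues}, we can therefore scale the
isomorphism so that
\begin{equation}
\label{eqNormal}
q_i(b,1,0,0)=r_i(b,1,0,0)\neq0\qquad\text{for all $i$.}
\end{equation}

Under the group in (C2), the forms $q_1,q_3,q_4,q_6$ transform by one and the
same character. The only eigenspace of quadratic forms that has dimension
greater than~$2$ consists of the diagonal forms, so these four forms are
diagonal. It follows that $q_2$ and $q_5$ are fixed by $E_1$ and negated by
$E_2$, so they lie in the span of $x_2$ and $x_5$.

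Both $q_5$ and $r_5$ vanish at $\kappa(0)$, because $y(0)=[b,1,0,0]$. They
are therefore proportional, and $q_5=r_5$ by~\eqref{eqNormal}. Next let
$z\in\PP^3$ be a common zero of $r_1,r_2,r_3$. By (C1), it is a singular
point of the Kummer surface, so $z=\kappa(p)$ with $2p=0$. By (F1), neither
$E_2$ nor $E_3$ fixes $z$, which means that $x_2(z)$ and $x_5(z)$ are not
both zero. As $r_2(z)=0$ and $ac\neq f$, we get $r_5(z)\neq0$; that is,
$y_3y_4\neq0$ at $p$. Since $p=-p$, equation~\eqref{eqNeg} gives $y_1=y_2=0$
at $p$. Thus $q_2(z)=0=r_2(z)$, and so $q_2=r_2$.

The quartic $q_1q_3-r_2^2$ vanishes on the Kummer surface, so it is a
constant multiple of $r_1r_3-r_2^2$. The coefficient of $u_1u_2u_3u_4$ shows
that the constant is~$1$. Hence $q_1q_3=r_1r_3$, and likewise $q_4q_6=r_4r_6$
by~\eqref{eqTwoQuartics}. The forms $r_1,r_3,r_4,r_6$ have rank~$4$ and so
are irreducible. Unique factorization and~\eqref{eqNormal} now give
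$\{q_1,q_3\}=\{r_1,r_3\}$ and $\{q_4,q_6\}=\{r_4,r_6\}$.

At $\kappa(0)$ we have $q_1/q_2=b$, whereas $r_3/r_2=1/b\neq b$. So
$q_1=r_1$. Finally, $[0,1,0,\sqrt a]$ lies on the Kummer surface and is fixed
by $E_2$, so it equals $\kappa(p)$ with $2p=E_2$. Then $2(p+D_1)=E_3$, so
$y(p)$ is fixed by $\diag(1,-1,-1,1)$, and $y_1y_3=0$ at $p$. Thus $r_1q_4$
vanishes at $[0,1,0,\sqrt a]$, while $r_1r_6$ does not, by~\eqref{eqValues}.
So $q_4=r_4$.
\end{proof}

\subsection*{The fifteen equations}
Write $r_i=r_i(u)$, and let a prime denote the interchange of $u$ and $y$.
The forms listed in~\cite{FKM} are $N$, $N'$, the $P_i$, the $P_i'$, the
$G_i$ and the $F_i$, where $N=r_2^2-r_1r_3$ and
\begin{gather*}
P_1=y_2r_1-y_1r_2,\qquad P_2=y_2r_2-y_1r_3,\\
P_3=y_4r_4-y_3r_5,\qquad P_4=y_4r_5-y_3r_6,\\
G_1=r_1y_3^2+r_4y_1^2,\qquad G_2=r_1y_4^2+r_6y_1^2,\qquad
G_3=r_2y_3y_4+r_5y_1y_2,\\
F_1=a(bu_2y_1-u_1y_2)(bu_4y_3-u_3y_4)-(eu_3y_2+bu_4y_1)(bu_2y_3-u_1y_4),\\
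F_2=c(eu_3y_3+bu_4y_4)(bu_2y_2-u_1y_1)-f(bu_2y_4-u_1y_3)(bu_4y_2-u_3y_1).
\end{gather*}

\begin{lemma}
\label{lemBelong}
These fifteen forms belong to $I$.
\end{lemma}

\begin{proof}
Except for $F_1$ and $F_2$, this is immediate from Proposition~\ref{propSix}
and symmetry. Each $F_i$ is homogeneous of degree~$1$ in $(y_3,y_4)$. Let
$F_i^*$ be the result of replacing $(y_3,y_4)$ by $(r_4,r_5)$, so that
$F_i^*=-y_3F_i$ on $\J$, by Proposition~\ref{propSix}. Expanding, with the
help of~\eqref{eqIdentities}, we find the polynomial identities
\begin{align*}
fF_1^*&=ab\bigl((cu_1u_4-fu_2u_3)P_1+(a-1)b\,u_2u_4P_2\bigr),\\
F_2^*&=bc\bigl((au_2u_3-u_1u_4)P_1-(a-1)b\,u_1u_3P_2\bigr).
\end{align*}
Hence $y_3F_i$ vanishes on the irreducible variety $\J$, and so does $F_i$.
\end{proof}

We can now prove Theorem~4.2 of~\cite{FKM}.

\begin{theorem}
\label{thmExplicit}
In Kummer coordinates satisfying \textup{(C1)--(C3)}, the fifteen forms above
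generate the ideal $I$ of $\J$ in $\PP^3\times\PP^3$.
\end{theorem}

\begin{proof}
The $r_i$ are linearly independent, by Proposition~\ref{propSix}. Each of
$r_1,r_3,r_4,r_6$ occurs in only one of the $P_i$, so the sixteen products
$y_jP_i$ are linearly independent. In particular the $P_i$ span $I_{2,1}$,
and the $P_i'$ span $I_{1,2}$. By Theorem~\ref{thmMain}, it remains to find
$36$ independent forms of bidegree $(2,2)$ in the ideal generated by our
list.

Split $R_{2,2}$ into four summands, according to the parities of the degrees
in $(u_3,u_4)$ and in $(y_3,y_4)$. Eight of the $y_jP_i$ have type (even,
odd), and eight of the $u_jP_i'$ have type (odd, even). The forms $F_1$ and
$F_2$ have type (odd, odd), and they are independent, since $F_1\neq0$ and
$u_1u_3y_1y_3$ occurs only in $F_2$, with coefficient $-(a-1)d$. We therefore
need $18$ independent forms of type (even, even).

Let $W$ be the span of the $x_i$, which is also the span of the $r_i$.
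Identify the (even, even) summand with $W\otimes W$ by sending $r_i(u)w(y)$
to $x_i\otimes w$, for $w\in W$. Write $r_i=\sum_kt_{ik}x_k$. By
Proposition~\ref{propSix} and symmetry, there is a constant $\lambda\neq0$
with $x_i(u)=\lambda r_i(y)=\lambda\sum_kt_{ik}r_k(u)$ on $\J$. The outer
terms are then equal as quadratic forms, so our identification sends
$x_i(u)w(y)$ to $\lambda r_i\otimes w$.

Put $v\wedge w=v\otimes w-w\otimes v$ and
$v\cdot w=v\otimes w+w\otimes v$. The products of $P_1,P_2$ with $y_1,y_2$
span the same space as
\[
x_1\wedge x_2,\qquad x_1\wedge x_3,\qquad x_2\wedge x_3,\qquad
x_1\cdot x_3-x_2\cdot x_2 .
\]
The products of $P_3,P_4$ with $y_3,y_4$ give the same tensors with indices
$4,5,6$. The $P_i'$ give all of these with $r$ in place of $x$. Up to sign,
the $G_i$ are $x_1\wedge x_4$, $x_1\wedge x_6$ and $x_2\wedge x_5$.

The three symmetric tensors $x_1\cdot x_3-x_2\cdot x_2$,
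$x_4\cdot x_6-x_5\cdot x_5$ and $r_1\cdot r_3-r_2\cdot r_2$ are independent,
because multiplication of quadratic forms kills the first two, which are
independent, but not the third. So it is enough to show that the fifteen
alternating tensors are independent. Nine of them are distinct basis vectors
$x_i\wedge x_j$. Modulo these nine, \eqref{eqIdentities} and~\eqref{eqR} give
\begin{align*}
r_1\wedge r_3&\equiv
 ab^2cfg\,\bigl(e(c-1)\,x_3\wedge x_4-b^2(a-1)\,x_3\wedge x_6\bigr),\\
r_4\wedge r_6&\equiv
 a^2b^2c^2g\,\bigl(e(c-1)\,x_3\wedge x_4+b^2(a-1)\,x_3\wedge x_6\bigr),
\end{align*}
and these are independent. The remaining tensors $r_2\wedge r_1$,
$r_2\wedge r_3$, $r_5\wedge r_4$, $r_5\wedge r_6$ reduce to combinations of
the remaining basis vectors $x_5\wedge x_1$, $x_5\wedge x_3$,
$x_2\wedge x_4$, $x_2\wedge x_6$. After removing a nonzero factor from each
row, their matrix is
\[
\begin{pmatrix}
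-f&e&ce&-a\\
d&b^2f&ad&b^2c\\
c&a&f&1\\
ad&-b^2ce&-de&b^2f
\end{pmatrix}.
\]
Using the third row to clear the last column, we find that its determinant is
\[
-(a-1)(c-1)g\,
\det\begin{pmatrix}
c-1&a+b^2&g\\
b^2c+1&b^2(a-1)&g\\
c-1&b^2(a-1)&b^2(a-1)+c-1
\end{pmatrix}.
\]
Subtracting the first two columns from the third and expanding, we obtain
$-\bigl((a-1)(b^2-1)(c-1)g\bigr)^2$, which is nonzero.
\end{proof}

\begin{thebibliography}{Mum70b}

\bibitem[BL04]{BL04}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed.,
Grundlehren der mathematischen Wissenschaften 302, Springer, 2004.

\bibitem[BL07]{BL07}
D.~J. Bernstein and T.~Lange, \emph{Faster addition and doubling on elliptic
curves}, Advances in Cryptology, ASIACRYPT 2007, Lecture Notes in Comput.
Sci. 4833, Springer, 2007, 29--50.

\bibitem[CF96]{CF96}
J.~W.~S. Cassels and E.~V. Flynn, \emph{Prolegomena to a middlebrow
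arithmetic of curves of genus~2}, London Math. Soc. Lecture Note Series 230,
Cambridge University Press, 1996.

\bibitem[Edw07]{Edw07}
H.~M. Edwards, \emph{A normal form for elliptic curves}, Bull. Amer. Math.
Soc. \textbf{44} (2007), 393--422.

\bibitem[FKM]{FKM}
E.~V. Flynn and K.~Khuri-Makdisi, \emph{An analog of the Edwards model for
Jacobians of genus~2 curves}, arXiv:2211.01450. Numbering refers to the
version dated October 24, 2023.

\bibitem[Gre84]{Gre84}
M.~L. Green, \emph{Koszul cohomology and the geometry of projective
varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[HSS06]{HSS06}
M.~Hering, H.~Schenck and G.~G. Smith, \emph{Syzygies, multigraded regularity
and toric varieties}, Compos. Math. \textbf{142} (2006), 1499--1506.

\bibitem[Kem88]{Kem88}
G.~R. Kempf, \emph{Multiplication over abelian varieties}, Amer. J. Math.
\textbf{110} (1988), 765--773.

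\bibitem[Kem89]{Kem89}
G.~R. Kempf, \emph{Projective coordinate rings of abelian varieties},
Algebraic analysis, geometry, and number theory, Johns Hopkins University
Press, 1989, 225--235.

\bibitem[LR85]{LR85}
H.~Lange and W.~Ruppert, \emph{Complete systems of addition laws on abelian
varieties}, Invent. Math. \textbf{79} (1985), 603--610.

\bibitem[LR16]{LR16}
D.~Lubicz and D.~Robert, \emph{Arithmetic on abelian and Kummer varieties},
Finite Fields Appl. \textbf{39} (2016), 130--158.

\bibitem[Mum70a]{Mum70a}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Mum70b]{Mum70b}
D.~Mumford, \emph{Varieties defined by quadratic equations}, Questions on
algebraic varieties (C.I.M.E., Varenna, 1969), Edizioni Cremonese, 1970,
29--100.

\bibitem[PSM]{PSM}
G.~Pareschi and R.~Salvati Manni, \emph{2-torsion points on theta divisors},
arXiv:1907.07084.

\end{thebibliography}

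\end{document}
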